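\documentclass[11pt]{article}
\usepackage[letterpaper,textheight=9in,textwidth=6in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\up{u_{\mathrm p}}
\def\one{\mathbf{1}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\title{Slowly grown stripes in the Swift--Hohenberg equation:\\ phase diffusion and the $\zeta(1/2)$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stripes that form behind a slowly moving parameter step in the Swift--Hohenberg equation. For small step height $\mu$ we construct time-periodic fronts at all speeds $0<c\le\mu^{4/3}$. For $c\sim\mu^2$ we show that they are governed by a phase-diffusion equation with nonlinear boundary flux. Our main result concerns the limit $c\to0$ at fixed $\mu$. The selected wavenumber tends to the smallest wavenumber compatible with a stationary step, with a correction of order $\sqrt c$ whose coefficient involves $\zeta(1/2)$. This proves, for the quenched Swift--Hohenberg equation near onset, a selection law predicted by Goh, Beekie, Matthias, Nunley and Scheel.
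\end{abstract}

\section{Introduction}
This paper determines the strain of a striped phase that is grown slowly. We recall the predictions of the phase-diffusion model and then state three theorems for the Swift--Hohenberg equation itself.

\paragraph{Strain-displacement relations and slow growth.}
A boundary at rest imposes a relation $k=g(\varphi)$ between the wavenumber and the phase of a periodic pattern \cite{ms}. For a boundary that recedes with speed $c$, Goh et al.\ \cite{beekie} proposed the model
\begin{equation}\label{model}
\partial_t\theta=d\,\partial_{xx}\theta-c\,\partial_x\theta\quad(x>0),\qquad \partial_x\theta=g(\theta)\quad(x=0).
\end{equation}
Their formal asymptotics predict that, for small $c$, the phase at the boundary sticks at a minimum of $g$ and slips once per period. They also predict that the selected wavenumber exceeds $\min g$ by a universal multiple of $|\zeta(1/2)|\sqrt c$. Pauthier and Scheel \cite{ps} constructed the time-periodic solutions of \eqref{model}, and asked how much of this picture holds for the Swift--Hohenberg equation, which has no comparison principle. As noted recently in \cite{daniels}, no derivation of the phase-diffusion equation in the presence of a boundary has been available.

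\paragraph{Directional quenching and defect-free fronts.}
In the frame of a moving parameter step, the Swift--Hohenberg equation reads
\begin{equation}\label{sh}
\partial_tu+c\,\partial_xu=-S^2u+\rho(x)u-u^3,\qquad S=1+\partial_{xx},\quad \rho=\mu\,\mathrm{sign}(x),\quad x\in\R,
\end{equation}
with $\mu=\eps^2>0$ small. Let $\up(kx;k)$ denote the stationary stripes for $c=0$, $\rho\equiv\mu$. A \emph{front} with speed $c>0$ and wavenumber $k$ is a bounded entire solution with
\begin{equation}\label{anti}
u(x,t+T)=-u(x,t),\qquad T=\pi/(ck),
\end{equation}
such that, uniformly in $t$, $u\to0$ as $x\to-\infty$ and $u-\up(k(x-ct)+\varphi;k)\to0$ as $x\to\infty$, for some $\varphi$. It produces half a wavelength in time $T$.

Let $a_*=2/\sqrt3$, and let $\alpha$ be the increasing solution of $4\alpha''+\mathrm{sign}(X)\alpha-\alpha^3=0$ that connects $0$ to $1$:
\[
\alpha(0)=\tfrac12,\qquad \sqrt8\,\alpha'=\alpha\sqrt{2+\alpha^2}\quad(X\le0),\qquad \sqrt8\,\alpha'=1-\alpha^2\quad(X\ge0).
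\]
We call a front \emph{defect-free} if
\begin{equation}\label{df}
|k-1|\le\delta\eps,\qquad \sup_{x,t}\Big|\eps^{-1}\sqrt{u^2+u_x^2}-a_*\alpha(\eps x)\Big|\le\delta,
\end{equation}
where $\delta>0$ is a small absolute constant fixed in the proof. The condition restricts the envelope and assumes nothing about how the phase evolves during a period.

\begin{Theorem}[Existence of slow fronts]\label{t1}
There are $\mu_0,C>0$ such that \eqref{sh} has a defect-free front for all $0<\mu\le\mu_0$ and $0<c\le\mu^{4/3}$. Every such front satisfies $|k-1|\le C\mu^{2/3}$.
\end{Theorem}

\paragraph{Phase diffusion with nonlinear flux.}
The model \eqref{model}, with $d=4$ and $g(\theta)=1+\frac{\mu}{16}\cos2\theta$, appears at speeds $c=\gamma\mu^2$. Writing $\theta=x+\Phi(\mu x,\mu^2t)$, it becomes, as $\mu\to0$,
\begin{equation}\label{pd}
\partial_s\Phi=4\partial_{XX}\Phi-\gamma\quad(X>0),\qquad \partial_X\Phi=\tfrac1{16}\cos2\Phi\quad(X=0).
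\end{equation}

\begin{Theorem}[Phase-diffusion limit]\label{t2}
Let $\gamma>0$. There is exactly one number $K(\gamma)$ and, up to time translation, exactly one solution $\Phi$ of \eqref{pd} such that $\Phi-K(\gamma)X+\gamma s$ is bounded and $\pi/\gamma$-periodic in $s$. Any sequence of defect-free fronts with $\mu\to0$ and $c/\mu^2\to\gamma$ satisfies $k=1+\mu K(\gamma)+o(\mu)$ and, after time translations,
\[
u(x,t)=\eps a_*\alpha(\eps x)\cos\big(x+\Phi(\mu x,\mu^2t)\big)+o(\eps),
\]
uniformly for $(\mu x,\mu^2t)$ in compact subsets of $[0,\infty)\times\R$.
\end{Theorem}

\paragraph{The limit $c\to0$.}
The stationary equation has the spatial Hamiltonian
\[
H=\tfrac12(Su)^2-u\,Su-u_x\,Su_x+\tfrac12\rho u^2-\tfrac14u^4.
\]
Let $h(k)$ be its value on the stripe with wavenumber $k$. The effective diffusivity is
\[
d(k)=\frac{h'(k)}{m(k)},\qquad m(k)=\frac{k}{2\pi}\int_0^{2\pi}\big(\partial_\xi\up(\xi;k)\big)^2\rmd\xi .
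\]
For $|k-1|\le\delta\eps$, the function $h$ is increasing and has one zero $k_0=1-\mu/16+O(\mu^{3/2})$. Stationary fronts satisfy $h(k)=\mu u(0)^2$, and $k_0$ is the minimum of the strain-displacement relation; see \cite{sw}. Put $d_0=d(k_0)$, which tends to $4$ as $\mu\to0$.

\begin{Theorem}[The $\zeta(1/2)$ law]\label{t3}
There is $\mu_0>0$ such that, for each fixed $\mu\in(0,\mu_0]$, every family of defect-free fronts with $c\to0$ satisfies
\begin{equation}\label{law}
k=k_0-\zeta(\tfrac12)\sqrt{\frac{ck_0}{d_0}}+o(\sqrt c),\qquad \zeta(\tfrac12)=-1.4603\ldots
\end{equation}
Moreover, after time translations and locally uniformly in $s\in(0,1)$,
\begin{equation}\label{hur}
\sqrt{\frac{d_0}{ck_0}}\;\frac{\mu\,u(0,sT)^2}{h'(k_0)}\longrightarrow\zeta(\tfrac12,s)-\zeta(\tfrac12),
\end{equation}
where $\zeta(\cdot,s)$ is the Hurwitz zeta function.
\end{Theorem}

The constants $k_0$ and $d_0$ are exact: no error in $\mu$ remains in \eqref{law}. The formula in \cite{beekie} has an additional factor $\sqrt2$ because it is written for slips by $2\pi$. Here the symmetry $u\mapsto-u$ gives slips by $\pi$.

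\paragraph{Techniques.}
The energy dissipated in one period is bounded independently of $c$. Each time slice therefore solves the stationary equation with a small forcing. This yields a system for phase and strain whose errors we control on all length scales up to $\sqrt T$. Existence follows by truncation and degree theory, a strategy familiar from combustion fronts \cite{bns}. In place of a comparison principle we use a lower bound for the Hessian of the energy, obtained by factoring out the translation mode $u_x$. An argument modeled on Nash's \cite{nash} turns this bound into decay of $u_t$ while the phase sticks. The sawtooth profile that finally produces $\zeta(1/2)$ is the formal outer solution of \cite{beekie}.

\paragraph{Related results.}
Stationary fronts of \eqref{sh} were constructed in \cite{sw,my}. Goh and Scheel \cite{gs} state existence of fronts for small $\mu$ and $0<c<c_*\approx4\sqrt\mu$. Their center manifold construction is adapted to speeds of order $\sqrt\mu$, and the spectral gap behind it closes as $c\to0$. We therefore prove Theorem \ref{t1} independently, with estimates that are uniform down to $c=0$. Phase equations without boundaries are justified in \cite{mels,dsss}. Within the phase-diffusion model, \cite{chen} treats oblique stripes and \cite{daniels} treats slips at a boundary at rest. See \cite{review} for a survey.

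\paragraph{Outline.}
Section \ref{s2} derives the equations for phase and strain. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. A short discussion follows.

\section{Preliminaries}\label{s2}
\paragraph{Notation.}
Throughout, $\mu$ is small and $0<c\le\mu^{4/3}$. We write
\[
D=\partial_t+c\partial_x,\qquad f=Du,\qquad \ell=\sqrt T,\qquad d=d(k).
\]
For a $T$-periodic function $w$, $\bar w$ is its time average and $\tilde w=w-\bar w$. The norms of $L^2(\R)$, $L^2(J)$ and $L^2(\R^+)$ are $\|\cdot\|$, $\|\cdot\|_J$ and $\|\cdot\|_+$. With $\|v\|_*^2=\|Sv\|^2+\mu\|v\|^2$, Fourier transform gives
\begin{equation}\label{sob}
\|v\|_{H^2}\le C\eps^{-1}\|v\|_*,\qquad\|v\|_{C^1}\le C\eps^{-1/2}\|v\|_*.
\end{equation}
We fix first a small absolute constant $\delta_1$, then $\delta$, then $\mu_0$. Constants $C_0$ are independent of these choices, while constants $C$ may depend on $\delta_1$ and $\delta$. Until Section \ref{s53}, all constants are independent of $\mu$, $c$ and the solution, and $o(1)$ refers to $\mu\to0$. A dot denotes the Euclidean product on $\mathbb C=\R^2$.

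\paragraph{Stripes.}
We use the following standard result of Lyapunov--Schmidt reduction; see \cite{ce}. For $k=1+\eps\nu$, $|\nu|\le1/4$, the function $\eps^{-1}\up(\xi;k)$ is smooth in $(\xi,\nu,\eps)$ up to $\eps=0$. It is even and $\pi$-antiperiodic in $\xi$, its higher harmonics are $O(\eps^2)$, and at $\eps=0$ it equals $a_*\sqrt{1-4\nu^2}\cos\xi$. Hence $\eps^{-3}h$ is smooth in $(\nu,\eps)$ and equals $\frac83\nu(1-4\nu^2)$ at $\eps=0$, and $h(1)=\mu^2/6+O(\eps^5)$. In particular $h'(k)$ is comparable to $\mu$, and $d$ is close to $4$, for $|k-1|\le\delta\eps$.

\paragraph{A truncated problem and its dissipation.}
For $L\in[0,\infty]$ and $u_*=\alpha(\eps x)\up(k(x-ct);k)$, consider
\begin{equation}\label{tr}
Du=-S^2u+\rho u-u^3-2\mu\one_{x>L}(u-u_*),\qquad u(x,t+T)=-u(x,t).
\end{equation}
The case $L=\infty$ is \eqref{sh}--\eqref{anti}. By parabolic regularity, bounded solutions and their time derivatives are bounded in $W^{4,\infty}(\R)$. For $L<\infty$ we call a solution \emph{localized} if $u-u_*\in C(\R,H^2(\R))$.

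\begin{Lemma}[Dissipation]\label{l:dis}
Let $u$ be a front or a localized solution with $|k-1|\le\delta\eps$, and put $\Lambda=\eps+\sup|u|$. Then $\int_0^T\|f\|^2\rmd t\le C_0\mu\Lambda^2$ and $\sup_t\|f\|\le C_0\mu\Lambda$.
\end{Lemma}
\begin{proof}
Let $v=u-u_*$ and $e=\frac12(Su)^2-\frac12\rho u^2+\frac14u^4+\mu\one_{x>L}v^2$. Terms containing $L$ are absent for fronts. Then
\[
De=-f^2+\partial_x(f_xSu-fSu_x)-c\mu u^2\delta_0+c\mu v^2\delta_L-2\mu\one_{x>L}vDu_*.
\]
Integrate over $x$ and over a period. As $|x|\to\infty$ we have $f,f_x\to0$ and $\bar e=O(\mu^2)$. Since $cT=\pi/k$ and $\int|Du_*|\rmd x\le C_0c\eps$, the first bound follows. Next,
\[
Df+S^2f=(\rho-3u^2-2\mu\one_{x>L})f+2c\mu(u\delta_0-v\delta_L)+2\mu\one_{x>L}Du_*.
\]
The right side lies in $L^2_tH^{-2}$, so $f\in L^2_tH^2\cap H^1_tH^{-2}$. Testing with $f$ and using \eqref{sob} gives $\frac{\rmd}{\rmd t}\|f\|^2\le C_0\mu\|f\|^2+C_0c^2\mu^2\Lambda^2/\eps$. Gronwall's inequality on intervals of length $1/\mu\le T$ gives the second bound.
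\end{proof}

Define
\[
A=\eps^{-1}(u-\rmi u_x)=|A|\rme^{\rmi\vartheta},\qquad B=\eps^{-2}(Su-\rmi Su_x),\qquad N(t)=\eps^{-1}\|f(\cdot,t)\|,
\]
and let $A_*$ be formed from $u_*$ in the same way. Under \eqref{df}, the angle $\vartheta$ is continuous on $x\ge0$. Lemma \ref{l:dis} and the behavior at $x=\infty$ then give
\begin{equation}\label{N}
\int_0^TN^2\rmd t\le C_0\mu,\qquad N\le C_0\mu,\qquad\vartheta(x,t+T)=\vartheta(x,t)-\pi .
\end{equation}
We call a solution of \eqref{tr} \emph{admissible} if it satisfies \eqref{df} and \eqref{N} and, when $L<\infty$, is localized with
\begin{equation}\label{adm}
\sup_{x\ge L,\ t\in\R}|A-A_*|\le\delta.
\end{equation}
Defect-free fronts are admissible. In the rest of this section $u$ is admissible.

\paragraph{Spatial dynamics at fixed time.}
We have $A_x=\rmi A-\rmi\eps\Re B$ and
\[
B_x=\rmi B-\rmi\eps\big(\mathrm{sign}(x)\Re A-(\Re A)^3-2\one_{x>L}\Re(A-A_*)-\eps^{-3}f\big).
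\]
In the variable $X=\eps x$, the forcing $\eps^{-3}f$ is $O(\eps^{1/2})$ in $L^2$. Over a unit interval in $X$, the function $\rme^{-\rmi x}B$ therefore changes by $O(1)$, and $\rme^{-\rmi x}A$ changes by $-\frac\rmi2\rme^{-\rmi x}B+O(1+\eps|B|)$. As $A$ is bounded, $|B|\le C_0$.

Averaging now shows the following. Along any sequence with $\eps\to0$ and base points $(x_n,t_n)$, a subsequence of $\rme^{-\rmi X/\eps}(A,B)(x_n+X/\eps,t_n)$ converges locally uniformly to some $(\hat A,2\rmi\hat A')$. On the parts coming from $0<x<L$ and from $x<0$, respectively,
\begin{equation}\label{gl}
4\hat A''\pm\hat A-\tfrac34|\hat A|^2\hat A=0 .
\end{equation}

Let $\chi$ be a cutoff on the scale $1/\eps$ that equals $1$ for $x\le-1/\eps$ and $0$ for $x\ge0$. The function $(S^2+\mu+u^2)(\chi u)=[S^2,\chi]u-\chi f$ is $O(\eps^{5/2})$ in $L^2$. The operator is bounded below by $\mu$, so the bounded function $\chi u$ is its $L^2$-solution, and
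\begin{equation}\label{tail}
\|u\|_{H^3(\R^-)}\le C\eps^{1/2}.
\end{equation}
Direct computation gives
\begin{equation}\label{ham}
H=-\eps^3A\cdot B+O(\eps^4),\qquad H_x=u_xf+\mu u^2\delta_0\quad\text{for }x<L.
\end{equation}

Let $\mathcal P$ be the surface of pairs $(A,B)$ formed from stripes with $|\nu|\le1/4$. As $\eps\to0$ it converges smoothly to the corresponding surface for \eqref{gl}, which contains the circle $\mathcal C=\{|A|=a_*,\ B=0\}$. Set $Y=Y_0+Y_1$, where
\[
Y_0=\rme^{-\eps x/2}+\rme^{-\eps(L-x)/2},\qquad Y_1=\mu^{-1}\rme^{-\eps|\cdot|/2}*|f|,\qquad\text{and}\qquad F=\eps^{-1}\int_x^{x+7}|f|.
\]
Then $\|F\|+\mu\|Y_1\|\le C_0N$, $F\le C\eps Y_1$ and $Y_1\le C\eps^{1/2}$.

\begin{Lemma}[Distance to stripes]\label{l:dist}
Given a sufficiently small neighborhood of $\mathcal C$, one can choose $\delta$ and $X_0$ so that, for $X_0\le\eps x\le\eps L-X_0$, the pair $(A,B)$ lies in this neighborhood and $\mathrm{dist}((A,B),\mathcal P)\le CY$.
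\end{Lemma}
\begin{proof}
If the first claim fails as $\delta,\eps\to0$ and $X_0\to\infty$, we obtain an entire solution of \eqref{gl} with the plus sign and $|\hat A|\equiv a_*$ that is not constant. But such a solution has $\hat A''=0$, a contradiction.

Choose $x_\eps\in2\pi\Z$ with $\eps x_\eps\to1$. Let $\Pi$ be the flow map over the distance $x_\eps$ for the unforced equation with $\rho=\mu$. By averaging, $\Pi$ converges in $C^1_{\rm loc}$ to the time-one map of \eqref{gl}. In the linearization at $\hat A=a_*$, the imaginary part is tangent to the stripes, and the real part solves $2a''=a$. Near $\mathcal C$, write $\mathcal P=\{n=0\}$, where the $\R^2$-valued function $n$ converges in $C^1$ to a rotation-invariant function with differential $(a,a')$ at $(a_*,0)$. Then
\[
n\circ\Pi+n\circ\Pi^{-1}-2\cosh(1/\sqrt2)\,n
\]
vanishes on $\mathcal P$ and has small derivative near $\mathcal C$. Since $2\cosh(1/\sqrt2)>2.5$, the bounded function $y=|n(A,B)|$ satisfies
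\[
2.4\,y(x)\le y(x-x_\eps)+y(x+x_\eps)+C\mu^{-1}\int_{x-x_\eps}^{x+x_\eps}|f|.
\]
The discrete maximum principle gives $y\le CY$, because $2\cosh(1/2)<2.4$.
\end{proof}

\paragraph{Phase and strain.}
In the $A$-plane, the stripe with wavenumber $k$ is a curve $|A|=R_k(\vartheta)$ of area $2\pi m(k)/\mu$. We use the swept area as a phase:
\[
\theta=\Theta(\vartheta)=\frac{\mu}{2m(k)}\int_0^\vartheta R_k^2,\qquad \varsigma=\frac{|A|^2}{R_k(\vartheta)^2}-1.
\]
The function $\Theta(\vartheta)-\vartheta$ is $\pi$-periodic and $O(|k-1|+\mu)$ in $C^3$. Since $\mu|A|^2D\vartheta=u_xf-uf_x$, we have for $0<x<L$ the exact identities
\begin{equation}\label{exact}
\partial_x\big(H-\tfrac12uf\big)=m(k)(1+\varsigma)D\theta,\qquad \vartheta_x=1-\eps\,\frac{\Re A\ \Re B}{|A|^2}.
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $[x,x+\pi/k]$, applied twice. Its kernel is a tent function supported in $[x,x+7]$. Define
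\[
\psi=\langle\theta-k(x-ct)\rangle,\qquad q=\frac{\langle H-\frac12uf\rangle-h(k)}{h'(k)}.
\]
Both are $T$-periodic; $\psi$ is defined for $x\ge0$ and $q$ for all $x$. On $I=[0,L-7]$, \eqref{tail}--\eqref{exact} give
\begin{gather}
\vartheta=\psi+k(x-ct)+O(\eps),\qquad H=h(k)+h'(k)q+O(\mu F),\label{Hq}\\
\big|h(k)+h'(k)q(0,t)-\mu u(0,t)^2\big|\le C\eps^{1/2}\|f\|_{(-\infty,7)}.\label{bc}
\end{gather}

\begin{Lemma}[Phase equations]\label{l:ph}
On $I$ we have $|D\psi|+|q_x|\le CF$ and
\begin{equation}\label{sys}
D\psi=d\,q_x+e_1,\qquad\psi_x=q+e_2,
\end{equation}
where
\[
|e_1|\le\big(\delta_1\eps^{-1}|q|+CY\big)F,\qquad|e_2|\le\min\big(\delta_1,C\eps^{-1}|q|\big)|q|+C\eps Y .
\]
\end{Lemma}
\begin{proof}
By \eqref{exact}, $e_1=-\langle\varsigma D\theta\rangle$. Integrating the term with $f_x$ by parts against the tent function gives $|D\psi|\le C_0F$ and $|e_1|\le C_0\|\varsigma\|_{C^1[x,x+7]}F$. Also $\|\varsigma\|_{C^1}\le C$ and $|\psi_x|+|q|\le C\eps$. This proves the lemma within distance $X_0/\eps$ of $0$ and $L$, where $Y\ge1/C$.

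Elsewhere, by Lemma \ref{l:dist}, $(A,B)$ stays on $[x,x+7]$ within $CY(x)$ of a stripe with some wavenumber $\kappa$. Here $|\kappa-1|/\eps$ is as small as we wish if $\delta$ is small. Replacing $u$ by this stripe changes $\varsigma$ by $O(Y)$ in $C^1$, and changes $q$ and $\theta_x$ by $O(\eps Y)$. For the stripe itself, smooth dependence on $\nu$ gives
\[
\|\varsigma\|_{C^1}\le C_0\big(\eps+\delta+|\kappa-1|/\eps\big)\,|\kappa-k|/\eps,\qquad q=\kappa-k+O\big((\kappa-k)^2/\eps\big).
\]
Moreover $\theta_x$ has mean $\kappa$ and period $\pi/\kappa$. The Fourier transform of the tent kernel has double zeros at $2jk$ and is $O((\kappa-k)^2)$ at $2j\kappa$, uniformly in $j\ne0$. Thus $\psi_x=\kappa-k+O((\kappa-k)^2)$ for the stripe. For $u$ we conclude that $|\kappa-k|\le2|q|+C\eps Y$, and both error bounds follow.
\end{proof}

\section{Existence of slow fronts}\label{s3}
For $L<\infty$ we determine $k$ through the condition
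\begin{equation}\label{sel}
\bar q(L-7)=0.
\end{equation}
We first show that admissible solutions stay away from the boundary of the admissible set, and then continue from $L=0$.

\subsection{A priori bounds on the strain}
Let $J\subset I$ be an interval of length $r\in[1/\eps,\ell]$. Let $\phi_J$ be a fixed smooth bump function, rescaled to have support in $J$ and integral one. Put
\[
a_J(t)=\int\phi_J\psi_x,\qquad N_J=\|F\|_J+\mu\|Y_1\|_J,\qquad E_J=\sqrt r\,N_J+\frac\eps r\int_JY_0 .
\]
By Lemma \ref{l:ph}, $\sup_J|q-a_J|\le\delta_1\sup_J|q|+CE_J$. Also $a_J'=-\int\phi_J'(D\psi-c\psi_x)$ and $cr=o(1)$. Hence
\begin{equation}\label{loc}
\sup_J|q-a_J|\le2\delta_1|a_J|+CE_J,\qquad r^2|a_J'|\le\delta_1|a_J|+CE_J.
\end{equation}
We also set
\[
b(r)=\sqrt{\mu/r}+1/r,\qquad \tn q^2=\sup_{x_0\in I}\int_0^T\!\!\int_I\rme^{-c|x-x_0|/d}q^2\,\rmd x\,\rmd t .
\]

\begin{Lemma}\label{l:strain}
Let $u$ be admissible with $L\ge3c^{-1/2}$, and assume \eqref{sel} if $L<\infty$. Then
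\begin{equation}\label{strain}
\sup_I|\bar q|\le C\sqrt{\eps/T},\qquad\tn q\le C\sqrt{\eps T},\qquad\sup_J|q|\le C\big(b(r)+\sqrt r\,N_J\big).
\end{equation}
\end{Lemma}
\begin{proof}
\emph{Step 1: the scale $\ell$.} For $r=\ell$, integrating \eqref{loc} over a period gives $\sup_t|a_J-\bar a_J|\le\delta_1\sup_t|a_J|+C\bar E_J$. Therefore
\begin{equation}\label{top}
\sup_t|a_J|\le2\min\big(|\bar a_J|,\sup_J|\bar q|\big)+C\bar E_J,\qquad\sup_J|q|\le2|a_J|+CE_J.
\end{equation}
Cover $I$ by such intervals with bounded overlap. Then $\sum_J\ell\int_0^TE_J^2\le C(\mu T+\ell)\le C\eps T$, so
\[
\tn q\le C_0T\sup_I|\bar q|+C\sqrt{\eps T}.
\]
Averaging \eqref{sys} gives $d\bar q_x-c\bar q=c\bar e_2-\bar e_1$. Since $\bar q$ vanishes at $L-7$, or is bounded if $L=\infty$,
\[
|\bar q(x)|\le d^{-1}\int_x^{L-7}\rme^{-c(y-x)/d}\,\overline{c|e_2|+|e_1|}\,\rmd y .
\]
Lemma \ref{l:ph}, \eqref{N} and the Cauchy--Schwarz inequality give
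\begin{equation}\label{mean}
\sup_I|\bar q|\le C_0\delta_1T^{-1}\tn q+C\int_IY_0\bar F+C/T .
\end{equation}
The integral is at most $C\sqrt{\eps/T}$. For $\delta_1$ small, the first two bounds in \eqref{strain} follow.

\emph{Step 2: smaller scales.} Let $a(r)=\sup\{|a_J(t)|:|J|=r,\ t\in\R\}$. By \eqref{top}, $a(\ell)\le Cb(\ell)$. Given $J$ and $t$, choose an interval $J'\supset J$ in $I$ of length $r'=\min(2r,\ell)$. Choose also $t'\in[t-r^2,t]$ with $N(t')^2\le C\mu/r^2$. The first inequality in \eqref{loc}, applied to $J$ and $J'$, gives $|a_J(t')|\le(1+5\delta_1)a(r')+Cb(r)$. The second carries this bound from $t'$ to $t$, so $a(r)\le1.2\,a(r')+Cb(r)$. Since $b(2r)\le b(r)/\sqrt2$, iteration gives $a(r)\le Cb(r)$. Now use \eqref{loc} once more.
\end{proof}

\begin{Lemma}\label{l:prof}
Let $u$ be admissible, with \eqref{sel} if $L<\infty$, and let $L\ge3c^{-1/2}$ or $c=\mu^{4/3}$. Then $|k-1|\le C\eps^{4/3}$ and $|H|\le C\eps^{10/3}$ for $x\le L$. Moreover, uniformly in $x$ and $t$,
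\begin{equation}\label{prof}
|A|=a_*\alpha(\eps x)+o(1),\qquad B=2\rmi\frac{\alpha'}{\alpha}(\eps x)A+o(1),\qquad A=A_*+o(1)\ \text{ for }x\ge L.
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{tail} and \eqref{ham}, $H=O(\eps^{7/2})$ for $x<0$ and at $x=0^+$. If $L\ge3c^{-1/2}$, then \eqref{strain} with $r=\mu^{-2/3}$ gives $|q|\le C\eps^{4/3}$, and we use \eqref{Hq}. Otherwise $L\le3\mu^{-2/3}$, so $H$ varies on $(0,L)$ by $O(\eps^4\sqrt L)$, and we use \eqref{sel}. In both cases $H$ and $h(k)$ are $O(\eps^{10/3})$, which gives the first two claims.

For \eqref{prof} it suffices to identify the limits $\hat A$. If $\eps x_n\to-\infty$, then $\hat A=0$ by the maximum principle. Otherwise $\alpha(\eps x_n+X)\to\hat\alpha(X)>0$ and, after a rotation,
\[
4\hat A''\pm\hat A-\tfrac34|\hat A|^2\hat A=2\one_\Omega(\hat A-a_*\hat\alpha),
\]
where $\Omega$, the limit of $\{x>L\}$, is empty, a half-line, or $\R$. By \eqref{ham}, the angular momentum $j=\rmi\hat A\cdot\hat A'$ vanishes outside $\Omega$. On $\Omega$, the argument $\varphi$ of $\hat A$ is small by \eqref{adm}, and
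\[
(\varphi j)'=|\hat A|^2\varphi'^2+\tfrac12a_*\hat\alpha|\hat A|\,\varphi\sin\varphi\ge0.
\]
As $\varphi j$ is bounded, the right side is integrable. So $\varphi j$ vanishes at both ends of $\Omega$, and $\varphi\equiv0$. Thus $\hat A$ is real, after a further rotation if $\Omega=\emptyset$. It is positive by \eqref{df} and, to the left of the step, by the maximum principle.

The ratio $z=\hat A/(a_*\hat\alpha)$ and its derivative are bounded, because left of the step both functions are asymptotic to multiples of $\rme^{X/2}$. It solves
\[
4(\hat\alpha^2z')'=\hat\alpha^4z(z^2-1)+2\one_\Omega\hat\alpha^2(z-1).
\]
The same argument, applied to $\hat\alpha^2z'(z-1)$, gives $z\equiv1$.
\end{proof}

\subsection{Continuation from $L=0$}
\begin{Proposition}\label{p:deg}
For $3c^{-1/2}\le L<\infty$, the system \eqref{tr}, \eqref{sel} has an admissible solution.
\end{Proposition}
\begin{proof}
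\emph{Step 1: a compact map.} Let $|k-1|\le\eps^{5/4}$. With $v=u-u_*$ and $V=u^2+uu_*+u_*^2\ge0$, equation \eqref{tr} reads
\begin{equation}\label{fix}
(D+S^2+\mu+V)v=2\mu\one_{(0,L)}v+\mathcal R-Du_*,\qquad\mathcal R=-S^2u_*+\rho u_*-u_*^3 .
\end{equation}
Writing $\alpha$ for $\alpha(\eps x)$ and $U=\up(k(x-ct);k)$, we have
\[
\mathcal R=(\alpha^3-\alpha)S^2U-4\alpha_xSU_x-6\alpha_{xx}SU-4\alpha_{xxx}U_x-\alpha_{xxxx}U.
\]
Here $SU$ and $SU_x$ are $o(\eps^2)$, and $\alpha_{xxx}$ is a measure of mass $O(\eps^2)$. Move one factor $S$ in the first term, and one derivative in the last, onto a test function $w$. Then \eqref{sob} gives
\begin{equation}\label{res}
\Big|\int\mathcal Rw\Big|\le o(\eps^{3/2})\|w\|_* .
\end{equation}

Rescale time to period one, and let $\mathcal E$ be the space of antiperiodic functions in $C(\R,H^2)$. For $(v,k)\in\mathcal E\times\R$, freeze $V$ and the right side of \eqref{fix}, and let $\hat v$ solve the resulting coercive linear problem. The right side is exponentially localized and bounded in $H^{-7/4}$. An energy estimate bounds $\hat v$ in an exponentially weighted $L^2$-space. Parabolic smoothing makes it H\"older continuous in time with values in $H^{17/8}$. Hence
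\[
(v,k)\mapsto\big(\hat v,\ k+\bar q(L-7)\big)
\]
is compact, and continuous jointly with $(c,L)$. The second component is continuous on $\mathcal E\times\R$ because $\overline{uf}=c\,\overline{uu_x}$ and because $\langle u_xSu_x\rangle$ can be integrated by parts.

\emph{Step 2: homotopy.} We move $(c,L)$ from $(\mu^{4/3},0)$ to its final value, first increasing $L$ and then decreasing $c$. Consider the open set on which $|k-1|<\eps^{5/4}$, the inequalities \eqref{df} and \eqref{adm} are strict, and $\|v\|_{\mathcal E}<R$. The bounds of Step 1 depend on $v$ only through $\sup|v|$, so fixed points do not reach $\|v\|_{\mathcal E}=R$ if $R$ is large. By Lemmas \ref{l:dis} and \ref{l:prof} they do not reach the rest of the boundary either. The Leray--Schauder degree is therefore constant along the path.

\emph{Step 3: the degree at $L=0$.} Now \eqref{fix} is strongly monotone. For each $k$ it has exactly one solution $v(k)$, and the linearization $D+S^2+\mu+3u^2$ is invertible. Test $(S^2+\mu+V)v=\mathcal R-f$ with $v$ at fixed time. By \eqref{res}, \eqref{sob} and Lemma \ref{l:dis},
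\[
\|v\|_{C^1}\le o(\eps)+C\eps^{1/2}\big(\eps+\sup|v|\big).
\]
So $v(k)=o(\eps)$ in $C^1$, and \eqref{df}, \eqref{adm} hold strictly. The degree thus equals, up to sign, the degree of $k\mapsto\bar q(-7)$ along $v(k)$. Since $H=O(\eps^{7/2})$ for $x<0$, we have $\bar q(-7)=-h(k)/h'(k)+O(\eps^{3/2})$. This has opposite signs at $k=1\pm\eps^{5/4}$, so the degree is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $L\to\infty$ in Proposition \ref{p:deg}. A subsequence converges locally to an admissible solution with $L=\infty$. By \eqref{tail}, \eqref{N} and uniform continuity, $u\to0$ as $x\to-\infty$, and $f,Y\to0$ as $x\to\infty$.

Since $c\bar a_J=\int\phi_J\overline{D\psi}$ is square summable over a partition into intervals of length $\ell$, \eqref{top} gives $q\in L^2(\R^+\times(0,T))$. Hence $q,\psi_x,\psi_t\to0$ as $x\to\infty$, and $\bar e_1\in L^1$. From $(c\bar\psi-d\bar q)_x=\bar e_1$ we see that $\psi$ converges to a constant. By Lemma \ref{l:dist}, $u$ then converges to a translate of $\up(k(x-ct);k)$. So $u$ is a defect-free front. The bound on $k$ is part of Lemma \ref{l:prof}.
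\end{proof}

\section{The phase-diffusion limit}\label{s4}
From now on $u$ is a defect-free front and $c/\mu^2$ is bounded; constants may depend on this bound. On $[x,x+7]$, the pair $\rme^{-\rmi x}(A,B)$ is constant up to $O(\eps)$, and $A\cdot B=O(\eps^{1/3})$ by Lemma \ref{l:prof}. So \eqref{exact} gives $|\psi_x|\le C\eps^{4/3}$, and hence $|e_2|\le C\eps^{4/3}$. Together with Lemma \ref{l:ph}, this yields
\begin{equation}\label{e2}
|e_2|\le C\big(\eps^{-1}q^2+\eps Y_1+\eps^{7/6}\rme^{-\eps x/4}\big).
\end{equation}

\subsection{A lower bound for the Hessian}
Fix $t$, and let $p=u_x$ and $\cL=S^2-\rho+3u^2$. We write $\cL[\cdot,\cdot]$ for the associated bilinear form. Differentiating \eqref{sh} gives $\cL p=-f_x+2\mu u\delta_0$. Given $v\in H^2(\R)$, define $\eta\in H^2(\R^+)$ by
\[
-\eta''+10p^2\eta=10pv\quad(x>0),\qquad\eta'(0)=0,
\]
and extend it by a constant to $x<0$. Put
\[
z=v-\eta p,\qquad\cD=\mu\|\eta'\|^2+\|z\|_*^2 .
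\]
Then $\eta''=-10pz$ for $x>0$. The integral of $p^2$ over any interval of length $7$ in $\R^+$ is at least $\mu/C$. Testing with $\eta$, and using \eqref{sob}, we therefore obtain
\begin{equation}\label{eta}
\|\eta'\|+\eps\|\eta\|_++\eps^{1/2}\|\eta\|_\infty\le C\|v\|,\qquad\|v\|_\infty+\|z\|_\infty\le C\big(\eps^{1/2}\|v\|+\eps^{-1/2}\cD^{1/2}\big).
\end{equation}

\begin{Lemma}\label{l:hess}
For all $v\in H^2(\R)$ we have $\cL[v,v]\ge\cL[p,\eta(v+z)]+\cD/C$.
\end{Lemma}
\begin{proof}
Expanding both forms gives
\begin{equation}\label{gs}
\begin{split}
\mathcal Q:=\cL[v,v]-\cL[p,\eta(v+z)]=\int&(2\eta'p'+\eta''p+Sz)^2+(3u^2-\rho)z^2\\
&-2Sp\,(\eta'^2p+2\eta'z'+\eta''z).
\end{split}
\end{equation}
Only derivatives of $\eta$ appear. Normalize $\cD=1$. Then $\|\eta''\|\le C$, $p=O(\eps)$ and $Sp=O(\eps^2)$, so the terms with $\eta''$ or $\eta'^2p$ are $o(1)$. Let $\sigma=pz+p'z'$, so that $\sigma'=p'Sz+z'Sp$. Integrating $\eta'\sigma'$ by parts gives
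\[
\mathcal Q=\int_0^\infty\big(4\eta'^2p'^2+40pz\sigma-8\eta'z'Sp\big)+\int\big((Sz)^2+(3u^2-\rho)z^2\big)+o(1).
\]
By \eqref{prof}, $u=-p'+O(\eps^2)$ and $Sp=2\eps\frac{\alpha'}{\alpha}p'+o(\eps^2)$.

Write $p-\rmi p'=P\rme^{\rmi x}$ and $z-\rmi z'=Z\rme^{\rmi x}$. Then $|P'|=|Sp|$, $|Z'|=|Sz|$, $\sigma=P\cdot Z$ and $|P|^2=\frac43\mu\alpha^2+o(\mu)$. The functions $\eps\eta'$ and $\eps Z$ are bounded in $L^2$, and their derivatives are $O(\eps)$ in $L^2$. Leaving $(Sz)^2$ aside, an integration by parts on each half-line shows that all terms with a factor $\rme^{\rmi nx}$, $n\neq0$, contribute $O(\eps)$. So we may make the replacements
\[
p'^2\to\tfrac12|P|^2,\quad pz\to\tfrac12\sigma,\quad p'z'\to\tfrac12\sigma,\quad z^2\to\tfrac12|Z|^2,\quad p'^2z^2\to\tfrac38|P|^2|Z|^2-\tfrac14\sigma^2 .
\]
After dropping $3u^2z^2$ on $x<0$, we find
\[
\mathcal Q\ge\int_0^\infty\Big(\tfrac83\mu\alpha^2\eta'^2-8\eps\frac{\alpha'}{\alpha}\eta'\sigma+19\sigma^2\Big)+\int\Big(|Z'|^2+\frac\mu2W(\eps x)|Z|^2\Big)+o(1),
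\]
where $W=1$ on $X<0$ and $W=3\alpha^2-1$ on $X>0$. On $X>0$ we have $\alpha\ge\frac12$ and $\alpha'/\alpha<0.54$, so the first integrand is at least $\frac13\mu\eta'^2$. Next, $W\ge\frac12$ outside $[0,1]$ and $W\ge-\frac14$ on $[0,1]$. In the variable $X$,
\[
\int_0^1|Z|^2\le2|Z(0)|^2+\int_0^1|Z_X|^2\le2\int_{-\infty}^0\big(|Z|^2+|Z_X|^2\big)+\int_0^1|Z_X|^2.
\]
So the second integral is at least $C^{-1}\int(|Z'|^2+\mu|Z|^2)\ge C^{-1}\|z\|_*^2$.
\end{proof}

Let $\min(\ell,1/\mu)\le r\le\ell$ and $x_0\ge0$. Take a positive weight $\chi$ that is constant on $x\le0$, comparable to $\rme^{-|x-x_0|/r}$ on $x\ge0$, and satisfies $|\chi^{(j)}|\le Cr^{-j}\chi$ for $j=1,2$. From now on $v=\chi u_t$.

\begin{Lemma}\label{l:en}
Let $\omega(t)=0$ if $uu_x\ge u^2$ at $(0,t)$, and $\omega(t)=\mu u(0,t)^2$ otherwise. Then
\begin{equation}\label{en}
\frac{\rmd}{\rmd t}\|v\|^2+\frac{\cD}{C}\le C\big(r^{-2}+\eps^{-1}N^2+\omega\big)\|v\|^2 .
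\end{equation}
\end{Lemma}
\begin{proof}
Test $Du_t=-\cL u_t$ with $\chi^2u_t$, and apply the identity \eqref{gs} with $(u_t,\chi,0)$ in place of $(p,\eta,z)$. This gives
\[
\frac12\frac{\rmd}{\rmd t}\|v\|^2\le-\cL[v,v]+Cr^{-2}\|v\|_{H^2}^2 .
\]
By \eqref{tail} and \eqref{eta}, $\|v\|_{H^2}^2\le C(\|v\|^2+\cD)$. In view of Lemma \ref{l:hess}, it remains to estimate
\[
-\cL[p,\eta(v+z)]=-2\mu\big(uu_x\eta^2+2u\eta z\big)\big|_{x=0}-\int f\,\big(\eta(v+z)\big)'.
\]
If $uu_x\ge u^2$ at $x=0$, the boundary term is at most $2\mu z(0)^2\le C\eps\cD$. In general it is at most $C\eps\cD+C\eps|u(0)|\,\|v\|\cD^{1/2}$, because $\eta(0)^2\le2\|\eta\|_+\|\eta'\|$.

In the integral, we use $f=\chi^{-1}v+cp$ and $p\eta=v-z$ to write
\[
\int f\eta v'=-\frac12\int\Big(\eta'-\frac{\chi'}{\chi}\eta\Big)(f-cp)v+c\int z'v .
\]
We estimate this expression and $\int f(\eta'(v+z)+\eta z')$ by \eqref{sob} and \eqref{eta}. Together they are at most
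\[
C\big(\eps^{-1/2}N+c/\eps\big)\|v\|\big(\cD^{1/2}+\|v\|/r\big)+C\eps^{-1/2}N\cD .
\]
Since $\eps^{-1/2}N=o(1)$ and $c^2/\mu\le Cr^{-2}$, Young's inequality gives \eqref{en}.
\end{proof}

By \eqref{N}, $\int_0^T\|v\|^2\le C\mu^2$. As $\omega\le C\mu^2$, Gronwall's inequality on intervals of length $\min(T,\mu^{-2})$ gives $\|v\|\le C\mu^2$, and so $\|\chi f\|\le C\mu^2$. The weight varies slowly compared with the kernels defining $F$ and $Y_1$, so $\|\chi F\|+\mu\|\chi Y_1\|\le C\eps^{-1}\|\chi f\|$. Using also \eqref{strain}, we obtain
\begin{equation}\label{sharp}
\|v\|+\|\chi f\|\le C\mu^2,\qquad N_J\le C\mu^{3/2}\quad(|J|\le\ell),\qquad|q|\le C\mu .
\end{equation}

\subsection{Convergence to the model}
\begin{Lemma}\label{l:cpt}
Consider defect-free fronts with $\mu\to0$ and $c/\mu^2\to\gamma\ge0$, and arbitrary times $t_n$. Along a subsequence, $(k-1)/\mu\to K$ and, after subtracting multiples of $\pi$ from $\vartheta$,
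\[
(\vartheta-x,\ q/\mu)\big|_{x=X/\mu,\ t=t_n+s/\mu^2}\longrightarrow(\Phi,\ \Phi_X-K)
\]
locally uniformly on $[0,\infty)\times\R$, where $\Phi$ solves \eqref{pd}.
\end{Lemma}
\begin{proof}
By \eqref{bc} and \eqref{sharp}, $k-1=O(\mu)$. Let $\Psi$ and $Q$ denote $\psi$ and $q/\mu$ in the variables $(X,s)$. By \eqref{sharp}, $Q$ is bounded, and $\Psi_s,Q_X$ are bounded in $L^2_{\rm loc}[0,\infty)$, uniformly in $s$. By Lemma \ref{l:ph} and \eqref{e2}, $\Psi_X-Q$ and $\Psi_s-dQ_X$ tend to zero in $L^1_{\rm loc}[0,\infty)$, uniformly in $s$.

So $\Psi$ and $Q$ are equicontinuous in $X$ up to $o(1)$, and their smooth averages in $X$ are equicontinuous in $s$ up to $o(1)$. Hence a subsequence converges locally uniformly. The limit satisfies $\Psi_X=Q$ and $\Psi_s=4\Psi_{XX}$. By \eqref{Hq}, $\Phi=\Psi+KX-\gamma s$ up to a constant. Finally, \eqref{prof} gives $u(0,t)^2=\frac\mu3\cos^2\vartheta+o(\mu)$. Dividing \eqref{bc} by $\mu^2$, we get $\frac16+\frac83\Phi_X=\frac13\cos^2\Phi$ at $X=0$, which is the boundary condition in \eqref{pd}.
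\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\gamma>0$. Multiples of $\pi$ in $\vartheta$ can be removed by shifting time by multiples of $T$. The limit $\Psi$ in Lemma \ref{l:cpt} is a $\pi/\gamma$-periodic solution of the heat equation. Its derivative $\Psi_X$ is bounded and, by \eqref{strain}, has zero time average. Fourier series in $s$ show that $\Psi$ is bounded. With Theorem \ref{t1}, this gives existence of $(K,\Phi)$ and convergence along subsequences.

It remains to prove uniqueness. Take two solutions with $K_1\ge K_2$. Shift $\Phi_1$ in time so that the minimum of $(\Phi_1-\Phi_2)(0,\cdot)$ is zero, attained at $s_0$. The bounded function $\Phi_1-\Phi_2-(K_1-K_2)X$ solves the heat equation and is nonnegative. Its $X$-derivative at $(0,s_0)$ equals $K_2-K_1\le0$. By the Hopf lemma it vanishes identically, and $K_1=K_2$.
\end{proof}

\section{Slow growth at fixed $\mu$}\label{s5}
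Let $c\le\mu^2$, so that $\ell\ge1/\mu$. Lemma \ref{l:cpt} describes the front only on the scale $1/\mu$, and we now bridge the gap between $1/\mu$ and $\ell$.

\subsection{The phase in the bulk}
Let $\psi^\flat$ be the bounded periodic solution of $\psi^\flat_t=d\psi^\flat_{xx}$ on $x>0$ with boundary values $\psi(0,\cdot)$:
\begin{equation}\label{poi}
\psi^\flat(x,t)=\int_0^\infty\frac{x\,\rme^{-x^2/(4ds)}}{\sqrt{4\pi d\,s^3}}\,\psi(0,t-s)\,\rmd s.
\end{equation}

\begin{Lemma}\label{l:bulk}
Let $M=1+\sup_{|J|=\ell}\mathrm{osc}_{J\times\R}\,\psi$. Then
\[
|\psi-\psi^\flat|\le C\eps^{1/6}M(1+x/\ell),\qquad M\le C\big(1+\mathrm{osc}\,\psi(0,\cdot)\big).
\]
\end{Lemma}
\begin{proof}
The number $M$ is finite because $\psi_x$ and $\psi_t$ are bounded. Since $|a_J|\le CM/r$ for $|J|=r$, \eqref{loc} gives
\begin{equation}\label{qM}
\sup_J|q|\le C\big(M/r+\sqrt r\,N_J\big),\qquad 1/\eps\le r\le\ell.
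\end{equation}
For $r\le\ell$, let $[w]_r$ be the largest $L^2$-norm of $w$ over a rectangle in $x\ge0$ of length $r$ and duration $r^2$. We claim that
\begin{equation}\label{box}
[F]_r+\mu[Y_1]_r\le C\min(\eps,\mu r),\qquad[q]_r\le C\eps r\min\big(1,\ (\mu r)^{1/2},\ M(\mu r)^{-1/4}\big).
\end{equation}
The first bound is \eqref{N}. For $r\le1/\mu$, the second follows from $|q|\le C\mu$. For $r\ge1/\mu$, it follows from \eqref{strain}, and from \eqref{qM} summed over subintervals of length $r(\mu r)^{-1/4}$.

Let $G$ be the fundamental solution of $\partial_t-d\partial_{xx}$ on $\R\times(\R/T\Z)$ for functions of zero time average. Near the origin it is the heat kernel plus a Lipschitz function, and by Fourier series it decays exponentially in $x$. With $\varrho=|x|+|t|^{1/2}$ and $|t|\le T/2$, scaling therefore gives
\[
|G|+\varrho|G_x|\le C\varrho^{-1}\rme^{-|x|/(C\ell)},\qquad\sup_{x\neq0}\int_0^T|G_x|\,\rmd t\le C .
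\]
By \eqref{sys}, $\psi_t-d\psi_{xx}=e_1-c\psi_x-d\,\partial_xe_2$. Extending $e_1-c\psi_x$ oddly and $e_2$ evenly, we obtain
\[
\tilde\psi-\tilde\psi^\flat=G*(e_1-c\psi_x)-d\,G_x*e_2 .
\]
The term $c\psi_x$ contributes $O(cT\eps)=O(\eps)$. The last term of \eqref{e2} contributes $O(\eps^{1/6})$. For the part $Y_0F$ of $e_1$ we use oddness: the difference $G(x-y,\cdot)-G(x+y,\cdot)$ is bounded by $Cy$ times the bound for $G_x(x-y,\cdot)$, and $yY_0(y)\le C/\eps$. Apart from the two terms already treated, the dyadic shell $\varrho\sim r$ therefore contributes at most a constant times
\[
\frac{[q]_r}{\eps}\Big(\frac{[F]_r}{r}+\frac{[q]_r}{r^2}\Big)+\frac{[Y_1]_r[F]_r}{r}+\frac{[F]_r+\mu[Y_1]_r}{\eps\sqrt r}.
\]
By \eqref{box}, this is at most a constant times
\[
\eps\min\big((\mu r)^{1/2},M(\mu r)^{-1/4}\big)+\min(r^{-1},\mu r)+\min(r^{-1/2},\eps r^{1/2}).
\]
The sum over dyadic $r\le\ell$ is $O(\eps M+\eps^{1/2})$. The region at distance greater than $\ell$ obeys the same bound by exponential decay. Hence $|\tilde\psi-\tilde\psi^\flat|\le C\eps^{1/6}M$.

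For $|J|=\ell$ we also have $\mathrm{osc}_J\,\bar\psi\le\ell\sup|\bar q|+\int_J\overline{|e_2|}\le C\eps^{1/6}M$, by \eqref{strain}, \eqref{e2} and \eqref{box}. This gives the first claim. It also gives $M\le1+2\,\mathrm{osc}\,\psi(0,\cdot)+C\eps^{1/6}M$, and hence the second.
\end{proof}

\subsection{Sticking and slipping}
Let $\vartheta_0(t)=\vartheta(0,t)$, which tends to $\pm\infty$ as $t\to\mp\infty$. Let $\tau$ be the first time at which $\vartheta_0=\pi/2$. Shift time so that $0$ is the last time before $\tau$ at which $\vartheta_0=3\pi/4$. Then
\[
0<\tau<T,\qquad u(0,\tau)=0,\qquad\omega=0\ \text{ on }[0,\tau].
\]

\begin{Lemma}[One slip per period]\label{l:slip}
If $\mu$ and $c/\mu^2$ are small, then $|\vartheta_0|\le C$ on $[0,T]$, and $|\vartheta_0-\pi/2|\le\pi/8$ outside a subset of $[0,T]$ of measure $C\mu^{-2}$. Moreover, $\mu^2\tau\to\infty$ as $\mu\to0$ and $c/\mu^2\to0$.
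\end{Lemma}
\begin{proof}
It suffices to show that every sequence with $\mu\to0$ and $c/\mu^2\to0$ has a subsequence with these properties. We may assume that $(k-1)/\mu\to K$. By Lemma \ref{l:cpt}, $\vartheta_0$ and $q(0,\cdot)/\mu$ are equicontinuous on the time scale $\mu^{-2}$ up to $o(1)$, and
\[
q(0,t)/\mu=\tfrac1{16}\cos2\vartheta_0(t)-K+o(1).
\]
Call $t$ \emph{active} if $|q(0,t)|\ge\mu/100$. Apply \eqref{strain} with $r$ a large multiple of $1/\mu$. It shows that $|q(0,t)|\ge\mu/200$ forces $N(t)\ge\mu^{3/2}/C$. By \eqref{N}, this occurs on a set of measure at most $C\mu^{-2}$ per period. By equicontinuity, and along a subsequence, the active times are covered by a fixed number of intervals per period. These have length $O(\mu^{-2})$ and are separated by gaps of length $\gg\mu^{-2}$. On a gap, $\cos2\vartheta_0$ is confined to a short interval, so $\vartheta_0$ varies by less than $\pi$. Hence $\vartheta_0$ is bounded on $[0,T]$. By Lemma \ref{l:bulk}, every limit $\Phi$ in Lemma \ref{l:cpt} is bounded and is given by the integral \eqref{poi} of its boundary values.

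Averaging \eqref{bc} and using \eqref{strain} gives
\begin{equation}\label{low}
h(k)/h'(k)\ge-C\sqrt{\eps/T},
\end{equation}
so $K\ge-\frac1{16}$. The limit $\Phi$ based at $\tau$ satisfies $\Phi(0,s)\ge\pi/2=\Phi(0,0)$ for $s\le0$, and $\Phi_X(0,0)=-\frac1{16}$. The bounded solution of the heat equation just described is, more precisely, $\Phi-KX$. Its derivative at $(0,0)$ is $-\frac1{16}-K\le0$. By the Hopf lemma, $K=-\frac1{16}$ and $\Phi(0,s)=\pi/2$ for $s\le0$. In particular $\mu^2\tau\to\infty$.

It follows that $q(0,t)/\mu=\frac18\cos^2\vartheta_0+o(1)$. So on each gap, $\vartheta_0$ stays within $\pi/8$ of one \emph{level} in $\pi/2+\pi\Z$. For a limit based at an active time, $\Phi-KX$ has nonnegative derivative at $X=0$, so its supremum over $X$ does not increase in time. With \eqref{poi}, this gives
\[
\Phi(0,s)\le\limsup_{s'\to-\infty}\Phi(0,s')\qquad\text{for all }s.
\]
Thus the levels never increase from one gap to the next. The time $0$ is active and $\vartheta_0(0)=3\pi/4$, so the level before it is at least $3\pi/2$. The level after it is $\pi/2$, since $\mu^2\tau\to\infty$. The total decrease per period is $\pi$, so all gaps in $[0,T]$ have level $\pi/2$.
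\end{proof}

From now on $\mu$ and $c/\mu^2$ are small, so that $M\le C$ and $\sqrt\tau\ge1/\mu$.

\begin{Lemma}[Relaxation]\label{l:nash}
Take $r=\sqrt\tau$ and $x_0=0$ in the weight $\chi$, and let $J=[0,r]$ and $0<s_0<1$. For $t\in[s_0\tau,\tau]$, with $C$ depending on $s_0$,
\[
\eps^{-1}\|\chi f\|+N_J\le Cr^{-3/2},\qquad\sup_J|q|\le C/r .
\]
\end{Lemma}
\begin{proof}
Partition $\R^+$ into intervals $J'$ of length $\varrho\in[1/\mu,r]$, and put $\chi_{J'}=\sup_{J'}\chi$. By \eqref{e2}, \eqref{sharp} and \eqref{qM}, the mean of $|e_2|$ over $J'$ is at most $C(1/\varrho+\eps\sqrt\varrho\,N_{J'})$. Insert $H=h(k)+h'(k)(\psi_x-e_2)+O(\mu F)$ and integrate by parts, twice for the term with $\psi_x$. This gives
\[
\Big|\int\phi_{J'}\chi H_x\Big|\le C\mu\chi_{J'}\big(\varrho^{-2}+\eps\varrho^{-1/2}N_{J'}\big).
\]
On the other hand, $\chi H_x=p^2\eta+pz+c\chi p^2$ and $c\le C\varrho^{-2}$. This bounds the mean of $\eta$ with respect to the weight $\phi_{J'}p^2$. Poincar\'e's inequality then gives
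\[
\|\eta\|_{J'}\le C\big(\varrho\|\eta'\|_{J'}+\eps^{-1}\|z\|_{J'}+\chi_{J'}\varrho^{-3/2}+\eps\chi_{J'}N_{J'}\big).
\]
We sum the squares, using $\sum\chi_{J'}^2\le Cr/\varrho$ and $\sum\chi_{J'}^2N_{J'}^2\le C(\mu^{-1}\|v\|^2+c^2r)$. Since $\|v\|\le C(\eps\|\eta\|_++\eps^{-1}\cD^{1/2})$, we find, after absorbing a term $C\mu\|v\|^2$,
\[
\|v\|^2\le C\big(\varrho^2\cD+\mu r\varrho^{-4}\big).
\]
Put $s=t/\tau$, $y=r^3\|v\|^2/\mu$, $n=r^5\cD/\mu$ and $\lambda=\varrho/r$. Then $y\le C_1(\lambda^2n+\lambda^{-4})$ for $1/(\mu r)\le\lambda\le1$. By \eqref{sharp} we may assume that $y\le C_1(\mu r)^4$. If $y\ge2C_1$, we can thus choose $\lambda^{-4}=y/(2C_1)$ and obtain $n\ge y^{3/2}/C$. Since $\omega=0$ on $[0,\tau]$, \eqref{en} becomes
\[
y'\le-y^{3/2}/C+C+\beta(s)y,\qquad\int_0^1\beta\,\rmd s\le C,\quad\beta\ge0 .
\]
Hence $y\le C/s^2$ on $(0,1]$. The claims follow from $\chi f=v+c\chi p$ and \eqref{qM}.
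\end{proof}

Since $u(0,\tau)=0$, Lemma \ref{l:nash} and \eqref{bc} give
\begin{equation}\label{touch}
\big|h(k)/h'(k)+q(0,\tau)\big|\le C\eps^{-1/2}\tau^{-3/4}.
\end{equation}

\begin{Lemma}\label{l:long}
If $\mu$ and $c/\mu^2$ are small, then $\tau\ge T/C$.
\end{Lemma}
\begin{proof}
Suppose that $\mu$, $c/\mu^2$ and $\tau/T$ tend to zero along a sequence. Let $r=\sqrt\tau$ and fix $X\in(0,1]$. By \eqref{low} and \eqref{touch}, $rq(0,\tau)\le o(1)$. Lemma \ref{l:nash} and \eqref{e2} then give
\[
\psi(rX,\tau)-\psi(0,\tau)\le CX^{3/2}+o(1).
\]
Now $\psi(0,t)=\vartheta_0(t)+\pi t/T+O(\eps)$ is bounded. We have $\vartheta_0\ge\pi/2$ for $t\le\tau$. By Lemma \ref{l:slip}, $\vartheta_0\ge\pi$ on $[-\tau,0]$ outside a set of measure $o(\tau)$. So \eqref{poi} and Lemma \ref{l:bulk} give $\psi(rX,\tau)-\psi(0,\tau)\ge X/C-o(1)$. For small $X$ this is a contradiction.
\end{proof}

The next lemma identifies the profile on which the front sticks. It is a transversality argument of the kind used in \cite{sw}.

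\begin{Lemma}\label{l:stat}
For small $\mu$, equation \eqref{sh} with $c=0$ has at most one stationary solution $u_0$ that satisfies \eqref{tail}, the first two relations in \eqref{prof}, and $\vartheta(0)=\pi/2$.
\end{Lemma}
\begin{proof}
Since $u_0(0)=0$, we have $H\equiv0$. The point $(A,B)(0)$ lies on the unstable manifold of the origin for $\rho=-\mu$. For $\rho=\mu$, the stripe with wavenumber $k_0$ is a normally hyperbolic invariant circle of $\Pi$ in $\{H=0\}$. By \eqref{prof}, the forward orbit stays near this circle for large $\eps x$, so the point also lies on its stable manifold.

Stable and unstable manifolds of hyperbolic fixed points and of normally hyperbolic circles depend continuously, in $C^1$ on compact parts, on the map in $C^1$ \cite{hps}. Near $|A|=a_*/2$, the relevant parts are therefore graphs over $A$. They converge in $C^1$ to $B=2\rmi\lambda_\pm(|A|/a_*)A$, where
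\[
\sqrt8\,\lambda_-(a)=\sqrt{2+a^2},\qquad\sqrt8\,\lambda_+(a)=(1-a^2)/a.
\]
As $\lambda_+-\lambda_-$ has a simple zero at $a=\frac12$, the two graphs meet at most once there over the ray $A\in\rmi\R^+$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s53}
Fix $\mu$ and let $c\to0$ along a sequence. Constants $C$ may now depend on $\mu$, and $o(\cdot)$ refers to $c\to0$. We pass to subsequences freely. By \eqref{touch} and Lemmas \ref{l:nash} and \ref{l:long}, $h(k)=O(1/\ell)$. So we may assume that
\[
\ell(k-k_0)\to\sigma\in\R,\qquad\tau/T\to s_*\in(0,1].
\]
Averaging \eqref{bc} also gives $\overline{u(0,\cdot)^2}=O(1/\ell)$.

\paragraph{Step 1: the boundary layer is nearly stationary.}
Take $r=\ell$ and $x_0=0$ in \eqref{en}, divide by $\|v\|^2+1/T$, and average over a period. The first term is the derivative of a periodic function, so
\[
\overline{\cD/(\|v\|^2+1/T)}\le C\big(1/T+\overline{u(0,\cdot)^2}\big)\to0 .
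\]
Since $\overline{\|v\|^2}\le C/T$, the Cauchy--Schwarz inequality gives $\overline{\cD^{1/2}}=o(1/\ell)$. For fixed $x_1$, the decomposition $v=\eta p+z$ and the bound $\|\eta\|_\infty^2\le2\|\eta\|_+\|\eta'\|$ give
\[
\|f\|_{(-\infty,x_1)}\le C_{x_1}\big(\|v\|^{1/2}\cD^{1/4}+\cD^{1/2}+c\big).
\]
Using $\bar N=O(1/\ell)$ for the region $x>x_1$, we conclude that
\begin{equation}\label{st1}
\overline{\|f\|_{(-\infty,x_1)}}=o(1/\ell),\qquad\int_0^\infty Y_0\bar F=o(1/\ell).
\end{equation}

\paragraph{Step 2: the mean strain is negligible.}
Let $w=\rme^{-c|x-x_0|/d}$ with $x_0\ge0$, and let $\iint$ denote the integral over $\R^+\times(0,T)$. Test the first equation in \eqref{sys} with the bounded function $w\tilde\psi$:
\[
d\iint w\tilde q(\tilde q+e_2)=-d\iint w'q\tilde\psi-d\int_0^Twq\tilde\psi\big|_{x=0}-\frac c2\iint w(\tilde\psi^2)_x+\iint w\tilde\psi e_1 .
\]
By \eqref{strain}, $\tn q\le C\sqrt T$ and $\int_0^T\sup_x|q|\,\rmd t\le CT^{3/4}$. So the right side is $O(T^{3/4})$. By Lemma \ref{l:ph},
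\[
\iint w|\tilde qe_2|\le\tn{\tilde q}\,(\delta_1\tn q+C)+CT^{3/4}.
\]
Hence $\tn{\tilde q}\le\delta_1\tn q+CT^{3/8}$, and so $\tn q\le C_0T\sup|\bar q|+CT^{3/8}$. With \eqref{mean}, \eqref{st1} and Lemma \ref{l:ph}, we obtain for each fixed $X$
\begin{equation}\label{st2}
\sup|\bar q|=o(1/\ell),\qquad\tn q=o(\ell),\qquad\int_0^{\ell X}\overline{|e_1|}\,\rmd x=o(1/\ell).
\end{equation}

\paragraph{Step 3: the boundary phase is a sawtooth.}
For almost every $s\in(0,1)$ we have $N(sT)\to0$ and $u(0,sT)\to0$, and by Lemma \ref{l:slip} also $\vartheta_0(sT)\to\pi/2$. By Lemma \ref{l:stat}, $u(\cdot,sT)$ converges in $C^3_{\rm loc}$ to a profile $u_0$ that does not depend on $s$. Hence
\[
\psi(0,sT)\to\mathrm{const}+\pi s .
\]
For the same reason, $\int_0^{x_1}e_2(x,sT)\,\rmd x$ converges boundedly to a limit independent of $s$. By \eqref{e2} and \eqref{st2}, $\int_{x_1}^{\ell X}\overline{|e_2|}\le C\rme^{-\eps x_1/4}+o(1)$. So for each $X>0$, the integral $\int_0^{\ell X}e_2(x,sT)\,\rmd x$ converges in $L^1(0,1)$ to a constant.

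\paragraph{Step 4: the strain at the boundary.}
For $j\ne0$, let $\psi_j(X)$ and $Q_j(X)$ be the $j$-th Fourier coefficients in $s$ of $\psi(\ell X,sT)$ and $\ell q(\ell X,sT)$. The functions $\psi_j$ are uniformly bounded, and $\psi_j(0)\to\rmi/(2j)$ by Step 3. Integrating \eqref{sys} and using Steps 2 and 3, we find
\[
d\big(Q_j(X)-Q_j(0)\big)=2\pi\rmi j\int_0^X\psi_j+o(1),\qquad\psi_j(X)=\psi_j(0)+\int_0^XQ_j+o(1).
\]
In particular $Q_j(0)$ is bounded. Every limit of $\psi_j$ is the bounded solution of $d_0\psi_j''=2\pi\rmi j\psi_j$ with value $\rmi/(2j)$ at $X=0$. Therefore $Q_j(0)\to\pi(2\pi\rmi jd_0)^{-1/2}$. The zeroth coefficient of $\ell q(0,sT)$ tends to zero by \eqref{st2}.

Hurwitz's formula states that
\[
\zeta(\tfrac12,s)=\sqrt2\sum_{j\ge1}j^{-1/2}\cos(2\pi js-\pi/4),\qquad0<s<1.
\]
By \eqref{bc} and \eqref{st1}, all Fourier coefficients of the nonnegative functions $\ell\mu u(0,sT)^2/h'(k)$ converge, and so
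\begin{equation}\label{lim}
\frac{\ell\mu\,u(0,sT)^2}{h'(k)}\rightharpoonup\sigma+\sqrt{\frac{\pi}{d_0}}\,\zeta(\tfrac12,s)
\end{equation}
in the sense of measures. In particular the right side is nonnegative on $(0,1]$.

\paragraph{Step 5: conclusion.}
Fix $s_0\in(0,1)$ and consider $sT\in[s_0\tau,\tau]$. By Lemma \ref{l:nash}, the functions $\ell q(\ell X,sT)$ are bounded and uniformly H\"older continuous in $X$ near $X=0$. By \eqref{e2}, their smooth averages over fixed intervals in $X>0$ equal $\ell a_J+o(1)$. By \eqref{loc}, the functions $\ell a_J$ are uniformly Lipschitz in $s$. So $\ell q(0,sT)$ is equicontinuous up to $o(1)$. By \eqref{bc} and Lemma \ref{l:nash}, the same holds for the left side of \eqref{lim}. The convergence in \eqref{lim} is thus uniform on $[s_0\tau/T,\tau/T]$.

Since $u(0,\tau)=0$, the limit vanishes at $s_*$. It is also nonnegative on $(0,1]$ and strictly decreasing, because $\partial_s\zeta(\frac12,s)=-\frac12\zeta(\frac32,s)<0$. Hence
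\[
s_*=1,\qquad\sigma=-\sqrt{\pi/d_0}\;\zeta(\tfrac12).
\]
These values do not depend on the subsequence. With $\ell=\sqrt{\pi/(ck)}$, we obtain \eqref{law} and \eqref{hur}. \qed

\section{Discussion}
Near onset, the description of slow growth in \cite{beekie,ps} thus holds for the quenched Swift--Hohenberg equation. The model \eqref{model} governs defect-free fronts at speeds of order $\mu^2$, and its square-root law is exact to leading order in $c$ at fixed $\mu$.

\paragraph{The origin of $\zeta(1/2)$.}
Each slip compresses the pattern at the boundary, and this compression relaxes like $t^{-1/2}$. The sum over all past slips, corrected for the steady stretching, is the Hurwitz function in \eqref{hur}. The next slip occurs when the local wavenumber has fallen to $k_0$. Periodicity requires this to happen at $s=1$, and $\zeta(\frac12,1)=\zeta(\frac12)$.

\paragraph{Open questions.}
Theorems \ref{t2} and \ref{t3} apply to all defect-free fronts, but we have not proved that these fronts are unique or stable at fixed $\mu$. We also obtain no rate for the remainder in \eqref{law}.

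\paragraph{Large amplitude and oblique stripes.}
We used smallness of $\mu$ to rule out defects, to make the Hessian coercive modulo translation, and to exclude multiple slips. For large $\mu$ a slip is not described by phase diffusion, so these properties would need a separate proof. For oblique stripes, \cite{chen} predicts that slips are replaced by dislocations gliding along the boundary. The dissipation bound has an analogue there, but time slices no longer solve an ordinary differential equation.

\end{document}
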